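\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{MainThm}{Main Theorem}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\MAGIC}{{\tt MAGIC}}
\newcommand{\defect}{{\tt defect}}

\begin{document}
\pagestyle{plain}
\title{An $S_3$-symmetric Littlewood-Richardson rule for $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X$ be the Grassmannian of $\ell$-planes in ${\mathbb C}^{\ell+k}$. Its
Grothendieck ring has a basis of Schubert structure sheaves $\cO_\lambda$,
indexed by the shapes $\lambda\subseteq\Lambda:=\ell\times k$. Put
$\nu^\vee_q=k-\nu_{\ell+1-q}$, and define the {\bf $K$-theoretic
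Littlewood-Richardson coefficients} $C_{\lambda,\mu,\nu}$ by
\[
\cO_\lambda\cdot\cO_\mu=\sum_{\nu\subseteq\Lambda}(-1)^{d}\,
C_{\lambda,\mu,\nu}\,\cO_{\nu^\vee},
\qquad d=|\Lambda|-|\lambda|-|\mu|-|\nu|.
\]
They are nonnegative and invariant under all six permutations of
$(\lambda,\mu,\nu)$ \cite{Buch}. For $d=0$ they are the classical
Littlewood-Richardson coefficients.

In the case $d=0$, the carton rule of Thomas and Yong \cite{TY} makes all six
symmetries visible. It was extended to cominuscule cohomology in \cite{TYcomin};
see \cite{HK,ACM} for related work on the classical symmetries. In $K$-theory,
puzzles display the cyclic symmetry \cite{Vakil}, and growth diagrams of
increasing tableaux display the exchange of $\lambda$ and $\mu$ \cite{TYK}.
Thomas and Yong raised the problem of a manifestly $S_3$-symmetric rule in
\cite[Section~2]{TYK}, noting that they could not extend cartons. To our
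knowledge, none of the later rules, e.g., \cite{PY,WZJ,PyYa,Kundu}, has this
property. We give such a rule, for every $d$.

Write $(\lambda^1,\lambda^2,\lambda^3)=(\lambda,\mu,\nu)$ and $n=\ell-1$. Let
$e_1,e_2,e_3$ be the standard basis of $\Z^3$, with coordinate indices read
modulo $3$. Let $T_m$ be the set of triples of nonnegative integers with sum
$m$. A {\bf site} is an element of $T:=T_n$. A {\bf triad} is an element
$v\in T_{n-1}$, and its {\bf members} are the sites $v+e_1,v+e_2,v+e_3$.

A {\bf $K$-hive} is a map $x:T\to\Z^3$ such that for all sites $a$, triads $v$
and indices $i$:
\begin{itemize}
\item[(H1)] $x_1(a)+x_2(a)+x_3(a)=k$, and $x_i(a)=\lambda^i_{a_{i-1}+1}$ if
$a_i=0$;
\item[(H2)] $x_i(v+e_{i-1})\le x_i(v+e_i)\le x_i(v+e_{i+1})$;
\item[(H3)] $x_1(v+e_1)+x_2(v+e_2)+x_3(v+e_3)\in\{k,k+1\}$.
\end{itemize}
Thus $x$ superposes three Gelfand-Tsetlin patterns, with top rows
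$\lambda,\mu,\nu$. A {\bf mirror $K$-hive} is defined by the same conditions
with $i-1$ and $i+1$ exchanged.

A {\bf magic square} is a pair of sites $(a,b)$ with $a_i+b_i\le n$ for all $i$.
Equivalently, $a$ and $b$ are the top two rows of a nonnegative integer
$3\times3$ matrix whose rows and columns all sum to $n$. If one of these two rows
is fixed to be $b$, the other ranges over
\[
S_b=\{a\in T:\ a_i+b_i\le n\text{ for all }i\}.
\]
So a $\Z^3$-valued function $u$ on magic squares has two {\bf slices}
$S_b\to\Z^3$ for each $b$, namely $u(\cdot,b)$ and $u(b,\cdot)$. Given a slice
$U$, call a member $a\in S_b$ of a triad {\bf low} (in that triad) if, for each
other member $a'\in S_b$,
\[
U_m(a)\le U_m(a'),\quad\text{where $m$ is the unique index with $a_m=a'_m$.}
\]
The slice is {\bf taut} if in each triad meeting $S_b$ one can join two low
members by an edge, so that these edges form a spanning tree of $S_b$.

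A {\bf magic filling} consists of a $K$-hive $x$, a mirror $K$-hive $y$, and a
vector $u(a,b)\in\Z^3$ for each magic square, such that:
\begin{itemize}
\item[(M1)] $u_{i-1}(a,b)-u_{i+1}(a,b)=x_i(a)-y_i(b)$;
\item[(M2)] $u_i(a,b)=0$ if $a_i+b_i=n$;
\item[(M3)] every slice of $u$ is taut.
\end{itemize}
Denote the set of magic fillings by $\MAGIC_{\lambda,\mu,\nu}$.

\begin{MainThm}
For all $\lambda,\mu,\nu\subseteq\Lambda$, the $K$-theoretic coefficient
$C_{\lambda,\mu,\nu}$ is equal to $\#\MAGIC_{\lambda,\mu,\nu}$.
\end{MainThm}

The symmetries can be read from the definition. A permutation $\sigma\in S_3$
permutes the coordinates of every triple in sight. If $\sigma$ is odd, it also
exchanges $x$ with $y$, and the two rows of each magic square. That is,
$(x,y,u)\mapsto(x',y',u')$, where
\[
\begin{array}{llll}
x'(\sigma a)=\sigma x(a),&y'(\sigma b)=\sigma y(b),&
u'(\sigma a,\sigma b)=\sigma u(a,b)&\text{($\sigma$ even)},\\[2pt]
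y'(\sigma a)=\sigma x(a),&x'(\sigma b)=\sigma y(b),&
u'(\sigma b,\sigma a)=\sigma u(a,b)&\text{($\sigma$ odd)}.
\end{array}
\]
This is an action of $S_3$. It preserves (M1)--(M3) and permutes the boundary
shapes $\lambda^1,\lambda^2,\lambda^3$ by $\sigma$. No auxiliary tableaux are
chosen, and a filling consists of $O(\ell^4)$ integers however large $k$ is.
Condition (M3) can be traded for local conditions on extra labels
(Corollary~\ref{cor:local}). The Theorem also yields an $S_3$-symmetric rule for
the dual basis of ideal sheaves (Corollary~\ref{cor:ideal}). We do not treat
other minuscule varieties, and we do not compare our bijections at $d=0$ with
those given by cartons.

The $K$-hives are merely coordinates on the genomic tableaux of Pechenik and Yong
\cite{PY}; at $d=0$ they record the edge differences of the hives of Knutson and
Tao \cite{KT}. The content of the Theorem is that each $K$-hive has exactly one
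partner $(y,u)$. Our model for the passage from $x$ to $y$ is the duality on
triples of decorated flags studied by Goncharov and Shen \cite{GS}. We compute it
with perfect matchings, in the spirit of the twist of Muller and Speyer
\cite{MS}. At $d=0$, tautness is the linkage tree condition of the tropical
Cramer rule \cite{RST}, and our way of breaking ties comes from the lattice
structure on planar flows and matchings \cite{KNK,Propp}. For $d>0$ the
comparisons within a triad no longer come from a tropical linear form. The point
is that the duality survives this, because the discrepancy in (H3) is at most
one.

Section~2 contains the proofs. Section~3 works out all the fillings for a
coefficient with $d=1$.

\section{Matching facts and proof of the Main Theorem}

\subsection{Genomic tableaux}
Take a semistandard skew tableau and order its boxes labeled $p$ from left to
right. A {\bf gene} of family $p$ is a nonempty run of consecutive such boxes, no
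two in one row. A {\bf genomic tableau} is a semistandard tableau with a
partition of its boxes into genes. Its {\bf content} counts the genes of each
family. It is {\bf ballot} if, however one box is selected from each gene, the
selected labels form a ballot word when rows are read right to left and top to
bottom. The only outside result needed for the Main Theorem is
\cite[Theorem~1.4]{PY}: $C_{\lambda,\mu,\nu}$ is the number of ballot genomic
tableaux of shape $\nu^\vee/\lambda$ and content $\mu$.

\begin{Lemma}\label{lem:hives}
The number of $K$-hives is $C_{\lambda,\mu,\nu}$.
\end{Lemma}
\begin{proof}
In a ballot genomic tableau, the label $p$ occurs only in rows $q\ge p$. For
$1\le p\le q\le\ell$, let $N_{pq}$ be the number of $p$'s in row $q$. Let
$\epsilon_{pq}=1$ if row $q$ has a $p$ that shares a gene with a higher box
(necessarily its rightmost $p$), and $\epsilon_{pq}=0$ otherwise; so
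$\epsilon_{pp}=0$. These numbers determine the tableau. Put
\[
\rho_{pq}=\lambda_q+\sum_{p'<p}N_{p'q},\qquad
\gamma_{pq}=\sum_{q'\le q}(N_{pq'}-\epsilon_{pq'}).
\]
Then $\gamma_{pq}$ counts the genes of family $p$ that meet the first $q$ rows.
The shape and content are prescribed by $\rho_{qq}+\gamma_{qq}=\nu^\vee_q$ and
$\gamma_{p\ell}=\mu_p$. We claim that the remaining conditions on integers
$N_{pq}$ and $\epsilon_{pq}\in\{0,1\}$ are that, for $p<q$, the numbers
\[
\alpha=N_{pq}-\epsilon_{pq},\qquad
\beta=\rho_{p,q-1}-\rho_{p+1,q},\qquad
\delta=\gamma_{p,q-1}-\epsilon_{pq}-\gamma_{p+1,q}
\]
be nonnegative.

Clearly $\alpha\ge0$ is necessary, and $\beta\ge0$ is column strictness. The
inequalities $\delta\ge0$ give $N_{11}\ge\cdots\ge N_{\ell\ell}=\mu_\ell\ge0$.
Together with $\alpha\ge 0$, they make all $N_{pq}$ and $\gamma_{pq}$
nonnegative, and ensure that a higher $p$ exists when $\epsilon_{pq}=1$. So the
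inequalities produce a genomic tableau. Such a tableau is ballot exactly when
each $\gamma_{p+1,q}$ is at most the number of genes of family $p$ lying wholly
above row $q$. That number is $\gamma_{p,q-1}-1$ if a gene of family $p$ has
boxes both above and weakly below row $q$, and is $\gamma_{p,q-1}$ otherwise.
Hence ballotness implies $\delta\ge0$. For the converse only the first case needs
comment. There, let $q'\ge q$ be the next row containing a $p$. Then
$\epsilon_{pq'}=1$, so
$\gamma_{p+1,q}\le\gamma_{p+1,q'}\le\gamma_{p,q'-1}-1=\gamma_{p,q-1}-1$. This
proves the claim.

Now identify $(p,q)$ with the site $(p-1,\ell-q,q-p)$, and give $x$ the value
$(\rho_{pq},\gamma_{pq},k-\rho_{pq}-\gamma_{pq})$ there. The boundary conditions
become (H1). For $p<q$, the triad $v=(p-1,\ell-q,q-p-1)$ has members $(p+1,q)$,
$(p,q-1)$, $(p,q)$, in this order. The sum in (H3) is $k+\epsilon_{pq}$. The two
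consecutive differences in (H2) are
\[
(\alpha+\epsilon_{pq},\ \beta),\qquad(\delta+\epsilon_{pq},\ \alpha),\qquad
(\beta+\epsilon_{pq},\ \delta)
\]
for $i=1,2,3$ respectively. Conversely, a $K$-hive determines
$N_{pq}=\rho_{p+1,q}-\rho_{pq}$ for $p<q$, $N_{qq}=\gamma_{qq}$, and
$\epsilon_{pq}$ through (H3). So this correspondence is a bijection.
\end{proof}

\subsection{Taut functions}
Fix $b\in T$. The triads meeting $S_b$ are those with $v_i+b_i\le n$ for all $i$;
call this set $V_b$. For $v\in V_b$, the member $v+e_i$ is missing from $S_b$
exactly when $v_i+b_i=n$. This holds for at most one $i$, because the entries of
$v+b$ sum to $2n-1$. The sites with $a_i+b_i=n$ all lie in $S_b$; they form
{\bf strip $i$} of $S_b$. Its $b_i+1$ sites are linked in a chain by the $b_i$
triads with $v_i+b_i=n$, each of which has just two members in $S_b$.

A {\bf matching omitting $z\in S_b$} is a bijection $M:V_b\to S_b\setminus\{z\}$
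sending each triad to one of its members. A {\bf linkage tree} is a spanning tree
of $S_b$ with one edge inside each triad of $V_b$. A linkage tree gives a
matching omitting any prescribed $z$: send each triad to the end of its edge that
is farther from $z$.

\begin{Lemma}\label{lem:tree}
$S_b$ has a linkage tree.
\end{Lemma}
\begin{proof}
The sites and triads outside $S_b$ and $V_b$ fill three disjoint corners, so
\[
\#S_b-\#V_b=n+1-\sum_i\left(\tbinom{b_i+1}2-\tbinom{b_i}2\right)=1.
\]
Let $z=(b_2,b_3,b_1)\in S_b$. Each other $a\in S_b$ has a unique index $i$ with
$a_i<z_i$ and $a_{i+1}\ge z_{i+1}$. Since
$a_i+a_{i+1}<b_{i+1}+a_{i+1}\le n$, the triple $v=a-e_{i-1}$ is a triad. Join $a$
to $v+e_i$, which lies in $S_b$ because $a_i<z_i$. The index $i$ is also the
unique one with $v_i<z_i$ and $v_{i+1}\ge z_{i+1}$. So $a\mapsto v$ is injective,
hence onto $V_b$. Following these edges from $a$ first raises coordinate $i$ to
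$z_i$ and then raises coordinate $i-1$ to $z_{i-1}$, ending at $z$.
\end{proof}

A {\bf frame} is any map $h:T\to\Z^3$. If $a,a'$ are distinct members of a triad
and $a_m=a'_m$, the step from $a$ to $a'$ has {\bf length}
\[
c(a,a')=h_m(a')-h_m(a)=-c(a',a).
\]
The length of the round trip $v+e_1\to v+e_2\to v+e_3\to v+e_1$ is
\begin{equation}\label{eqn:defect}
\defect_h(v)=\sum_m(h_{m+1}-h_{m-1})(v+e_m).
\end{equation}
Given $\varphi:S_b\to\Z$, a member $a\in S_b$ of a triad is {\bf low} if
$\varphi(a)\le\varphi(a')+c(a',a)$ for its other members $a'\in S_b$. A step is
{\bf tight} if its length equals the increase of $\varphi$ along it. A step
between two low members is tight. Say $\varphi$ is {\bf $h$-compatible} with a
matching $M$ if $M(v)$ is low in $v$ for all $v\in V_b$. Say $\varphi$ is
{\bf $h$-taut} if there is a linkage tree whose edges join low members.

An $h$-taut function is compatible with a matching omitting any given site. Also,
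for such a function $\varphi-h_i$ is constant on strip $i$, since all steps along
the strip are tight.

\begin{Lemma}\label{lem:compare}
If $\varphi$ is $h$-compatible with a matching omitting $z$, and $\varphi'$ is
$h$-taut, then $\varphi-\varphi'$ attains its maximum at $z$. In particular, two
$h$-taut functions on $S_b$ differ by a constant.
\end{Lemma}
\begin{proof}
Let $M$ be the given matching. For $z'\in S_b$, let $M'$ omit $z'$ and be
compatible with $\varphi'$. If $M(v)=a\ne a'=M'(v)$, then
\[
\varphi(a)-\varphi(a')\le c(a',a)\le\varphi'(a)-\varphi'(a').
\]
Summing over $v$ gives $\varphi(z')-\varphi(z)\le\varphi'(z')-\varphi'(z)$.
\end{proof}

Call two frames $h,h^*$ {\bf dual} via an integer-valued function $\varphi$ on
magic squares if:
\begin{itemize}
\item[(D1)] $\varphi(a,b)=h_i(a)+h_i^*(b)$ whenever $a_i+b_i=n$;
\item[(D2)] each $\varphi(\cdot,b)$ is $h$-taut;
\item[(D3)] each $\varphi(a,\cdot)$ is $h^*$-taut.
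\end{itemize}
For $\{i,j,m\}=\{1,2,3\}$, put
\[
r_{ij}(v)=(h_i-h_m)(v+e_i)-(h_i-h_m)(v+e_j),
\]
and define $r^*_{ij}$ from $h^*$ in the same way.

\begin{Lemma}\label{lem:rhombi}
For dual frames, all $r_{ij}(v)$ are nonnegative if and only if all $r^*_{ij}(v)$
are.
\end{Lemma}
\begin{proof}
Let $u_i(a,b)=\varphi(a,b)-h_i(a)-h_i^*(b)$. Fix $\{i,j,m\}=\{1,2,3\}$ and
$0\le s<n$, and take
\[
a=se_i+(n-s)e_j,\qquad b=(n-1-s)e_i+(s+1)e_m.
\]
Choose a matching compatible with $\varphi(\cdot,b)$ that omits a site of strip
$i$. The triads along that strip use up its other sites. Consider the triads with
$v_i=s$, in order of increasing $v_j$. Each has $v+e_i$ on strip $i$. For the
first of them, $v+e_m\notin S_b$. For each later one, $v+e_m=v'+e_j$, where $v'$
is its predecessor. Hence each is matched to $v+e_j$.

Thus $v+e_j$ is low in $v$, and so is some other member. As $u_i$ vanishes on
strip $i$, this says
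\[
u_i(v+e_j,b)=\min\{u_i(v+e_m,b),\ r_{ij}(v)\},
\]
the first term being absent for the first triad. The last triad has $v+e_j=a$.
This gives the first equality in
\[
\min_{v_i=s}r_{ij}(v)=u_i(a,b)=\min_{w_i=n-1-s}r^*_{im}(w).
\]
The second is the same argument with $a\leftrightarrow b$,
$h\leftrightarrow h^*$, $j\leftrightarrow m$ and $s\leftrightarrow n-1-s$.
\end{proof}

\subsection{Proof of the rule}
Everything rests on the following existence statement.

\begin{Proposition}\label{prop:dual}
A frame $h$ with all defects in $\{0,1\}$ has a dual frame $h^*$ with all defects
in $\{0,-1\}$.
\end{Proposition}

We first deduce the Main Theorem. By Lemma~\ref{lem:hives}, it is enough to show
that each $K$-hive $x$ belongs to exactly one magic filling. Let
$\kappa=(0,0,k)$. By (H1) there is a frame $h$ with
\[
x_i=\kappa_i+h_{i+1}-h_{i-1}.
\]
By (\ref{eqn:defect}), condition (H3) says that the defects of $h$ lie in
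$\{0,1\}$. Condition (H2) says that all $r_{ij}(v)\ge0$, because
\[
r_{i,i+1}(v)=x_{i+1}(v+e_{i+1})-x_{i+1}(v+e_i),\quad
r_{i,i-1}(v)=x_{i-1}(v+e_i)-x_{i-1}(v+e_{i-1}).
\]

\medskip\noindent
\underline{Existence:} Take $h^*$ and $\varphi$ from the Proposition, and set
\[
y_i=\kappa_i-h^*_{i+1}+h^*_{i-1},\qquad
u_i(a,b)=\varphi(a,b)-h_i(a)-h^*_i(b).
\]
Then (M1) holds, and (M2) is (D1). The two meanings of ``low'' agree, so (M3) is
(D2) together with (D3). The mirror forms of (H2) and (H3) hold for $y$ by
Lemma~\ref{lem:rhombi} and the Proposition. The coordinates of $y$ sum to $k$.
Finally, suppose $b_i=0$, and let $a$ be $b$ with its other two coordinates
exchanged. By (M2), $u_{i-1}(a,b)=u_{i+1}(a,b)=0$. So (M1) gives
$y_i(b)=x_i(a)=\lambda^i_{b_{i+1}+1}$, which is the mirror form of (H1).

\medskip\noindent
\underline{Uniqueness:} Let $(x,y,u)$ be any magic filling, and fix $b$. By (M1),
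the three functions $u_i(\cdot,b)+h_i$ on $S_b$ differ by constants. By (M3) they
are $h$-taut. Lemma~\ref{lem:compare} determines each of them up to a constant,
and (M2) fixes the constant. So $x$ determines $u$, and then $y$ by (M1).

\medskip\noindent
\emph{Proof of Proposition~\ref{prop:dual}:}
We work in the triangle with corners $(n+1)e_1,(n+1)e_2,(n+1)e_3$, drawn in
counterclockwise order. Side $m$ is the side opposite corner $m$. Draw each site
$a$ at $a+\frac13(1,1,1)$ and each triad $v$ at $v+\frac23(1,1,1)$. Join each
triad to its three members. If $a_m=0$, also join $a$ to side $m$ by a
perpendicular {\bf leg}. The result is a piece $G$ of the hexagonal lattice. At a
site $a$ there are three edges $(a,m)$: the edge to the triad $a-e_m$ if $a_m>0$,
and a leg if $a_m=0$. The three faces around $a$ contain the points
$a+e_r\in T_{n+1}$.

For $0\le s\le n$, let
\[
B_i(s)=(n-s)e_i+se_{i-1},
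\]
and let $L_i(s)$ be the leg from $B_i(s)$ to side $i+1$. A {\bf matching of type}
$p\in T_{n+1}$ is a set of edges of $G$ that covers each site and triad exactly
once, and whose legs are the $L_i(s)$ with $s<p_i$, for $i=1,2,3$.

The $s+1$ sites and $s$ triads with $i$th coordinate $n-s$ form a path with an
end at $B_i(s)$. By induction on $s<p_i$, a matching of type $p$ must match these
triads to the sites of that path other than $B_i(s)$, which it can do in only one
way. Hence matchings of type $b+e_i$ are the same as matchings of $S_b$ omitting
$B_i(b_i)$, and we identify the two.

An {\bf arc} of $M$ is a step $a\to M(v)$ from another member $a$ of a triad $v$,
drawn through $v$. A directed cycle of arcs is an alternating cycle of $G$.
{\bf Flipping} $M$ along it, i.e., exchanging its matched and unmatched edges,
gives another matching of the same type. In the new matching the cycle has the
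opposite direction and the opposite length. If $M$ has type $b+e_i$, then an arc
starting in $S_b$ ends in $S_b$. Moreover all its cycles lie in $S_b$, since
outside $S_b$ the matching is forced.

Call $M$ {\bf feasible} if it has no cycle of negative length. Call it
{\bf stable} if, in addition, its clockwise cycles have positive length. The
symmetric difference of two stable matchings, of any types, contains no cycle.
Indeed, such a cycle would be clockwise, hence positive, for one of them, and so
negative for the other. In particular there is at most one stable matching of
each type.

\begin{Lemma}\label{lem:stable}
There is a stable matching $M_p$ of each type $p$, and an $h$-taut function
$\varphi_b$ on each $S_b$. For every $i$, the function $\varphi_b$ is compatible
with $M_{b+e_i}$, and each site of $S_b$ can be reached from $B_i(b_i)$ along
tight arcs of $M_{b+e_i}$.
\end{Lemma}
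\begin{proof}
Suppose a feasible matching of type $b+e_i$ exists, and write $B=B_i(b_i)$. Fix a
$1$-form on the plane whose differential is the area form. Let $A(M)$ be the sum
of its integrals over the segments from $v$ to $M(v)$. Flipping a clockwise cycle
increases $A$ by the enclosed area. Choose a feasible $M$ of type $b+e_i$ with
$A(M)$ maximal.

By Lemma~\ref{lem:tree}, for each $z\in S_b$ there is a matching omitting $z$.
Its symmetric difference with $M$ contains a path of arcs of $M$ from $B$ to $z$.
Let $\varphi(z)$ be the least length of such a path. By feasibility, $\varphi$ is
compatible with $M$, and each triad of $V_b$ carries a tight arc.

If $M(v)=v+e_j$, call the arc from $v+e_{j-1}$ {\bf preferred}. It has the third
edge at $v$ on its left, whereas the other arc through $v$ has the third edge on
its right. In each triad of $V_b$, {\bf choose} the preferred arc if it starts in
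$S_b$ and is tight. Otherwise choose the other arc, which is then tight.

\smallskip\noindent
\emph{(a) The tail of a chosen arc is low.} This is clear if the triad has two
members in $S_b$. Otherwise, say $j=1$, and let $g_{mm'}=-g_{m'm}$ be the length
of the step $v+e_m\to v+e_{m'}$ minus the increase of $\varphi$ along it. Then
$g_{21},g_{31}\ge0$ and
\[
g_{23}=\defect_h(v)+g_{21}-g_{31}.
\]
If $g_{31}=0$, then $g_{23}\ge0$ since the defect is at least $0$; so $v+e_3$ is
low. Otherwise $g_{31}\ge1$ and $g_{21}=0$. Then $g_{32}\ge0$ since the defect is
at most $1$; so $v+e_2$ is low.

\smallskip\noindent
\emph{(b) The chosen arcs contain no directed cycle $\Gamma$.} If $\Gamma$ were
clockwise, flipping it would increase $A$. By (a) the new matching would be
compatible with $\varphi$, hence feasible, contrary to the choice of $M$. Suppose
$\Gamma$ is counterclockwise. The site $B$ is the head of no arc and has a leg,
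so it lies strictly outside $\Gamma$. A site is entered only through its matched
triad, so a shortest path from $B$ to a site of $\Gamma$ first meets $\Gamma$ at
a triad $v$. It arrives from outside, that is, from the right of $\Gamma$. So the
arc of $\Gamma$ at $v$ is not preferred, while the arc of the path at $v$ is
preferred and tight. This contradicts the way arcs were chosen.

\smallskip
Every site other than $B$ is the head of one chosen arc. By (a) and (b), the
chosen arcs form a linkage tree joining low members, so $\varphi$ is $h$-taut.

\smallskip\noindent
\emph{(c) $M$ is stable.} Let $\Gamma$ be a clockwise cycle of length $0$. All
its arcs are tight. The chosen arc into a site of $\Gamma$ is therefore either
the arc of $\Gamma$, or a preferred arc arriving from the right of $\Gamma$,
which is the inside. The chosen arc into a site inside $\Gamma$ also starts on or
inside $\Gamma$, by planarity. So following chosen arcs backwards from $\Gamma$
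never leads to $B$. This is impossible, since they form a tree rooted at $B$.

\smallskip
As $\varphi$ is taut, for each $j$ it is compatible with a matching omitting
$B_j(b_j)$. This is a feasible matching of type $b+e_j$. Now there is exactly one
matching of type $(n+1)e_1$; it has no cycles and so is feasible. Any two types
are connected by moves $b+e_i\mapsto b+e_j$. So every type has a feasible
matching, and the argument above applies to all $b$ and $i$. By
Lemma~\ref{lem:compare}, the three functions $\varphi$ obtained for a given $b$
differ by constants.
\end{proof}

Fix the additive constants in the $\varphi_b$ arbitrarily, and put
$\varphi(a,b)=\varphi_b(a)$. Define $h_i^*(b)$ to be the constant value of
$\varphi_b-h_i$ on strip $i$ of $S_b$. Then (D1) and (D2) hold. It remains to
find the defects of $h^*$ and to prove (D3).

Orient all edges and legs of $G$ toward sites, so that matchings become
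$1$-chains. For each edge $(b,m)$ of $G$, put
\[
\pi(b,m)=M_{b+e_{m+1}}-M_{b+e_{m-1}}.
\]
These two matchings are stable and differ in exactly two legs. So $\pi(b,m)$ is a
single simple path, from $L_{m+1}(b_{m+1})$ to $L_{m-1}(b_{m-1})$. Its sites lie
in $S_b$. It follows arcs of $M_{b+e_{m+1}}$, its reverse follows arcs of
$M_{b+e_{m-1}}$, and its steps are tight for $\varphi_b$. Its ends lie on the two
sides that meet at corner $m+1$. Let $\Omega(b,m)$ be the component of its
complement in the triangle that contains this corner.

\begin{Lemma}\label{lem:tripod}
Consider the three edges of $G$ at a site or at a triad. Each point of the
triangle off the three paths $\pi$ lies in exactly one of the three regions
$\Omega$. Moreover, all defects of $h^*$ lie in $\{0,-1\}$.
\end{Lemma}
\begin{proof}
The three paths are the $\pi(b,m)$ at a site $b$, and the $\pi(w+e_m,m)$ at a
triad $w$. In both cases they sum to zero as $1$-chains. Each has its region on
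the same hand. Hence the sum of the indicator functions of the regions does not
jump across any edge. It equals $1$ at a corner, which proves the first
assertion.

Now fix a triad $w$ and write $B_i=B_i(w_i)$. The union of the three paths is
connected. It contains no cycle, because every point of its complement is joined
to a corner within the complement. So it is a tree whose three leaves are the
ends of the legs $L_i(w_i)$, and it has a single branch point. For $i\ne m$, the
site $B_i$ lies on strip $i$ of $S_{w+e_m}$, so
$h^*_i(w+e_m)=\varphi_{w+e_m}(B_i)-h_i(B_i)$. The terms $h_i(B_i)$ cancel in
(\ref{eqn:defect}), and tightness gives
\[
\defect_{h^*}(w)=\sum_m\bigl(\varphi_{w+e_m}(B_{m+1})-\varphi_{w+e_m}(B_{m-1})\bigr)
=-\sum_m{\tt length}\,\pi(w+e_m,m).
\]
The paths run $B_1\to B_2\to B_3\to B_1$. Their steps cancel in pairs, except for
three steps through the branch point if that is a triad $v$. The legs
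$L_1(w_1),L_2(w_2),L_3(w_3)$ end in counterclockwise order, so these three steps
visit the members of $v$ counterclockwise. Hence $\defect_{h^*}(w)$ is $0$ or
$-\defect_h(v)$.
\end{proof}

\begin{Lemma}\label{lem:transpose}
For each site $a$ and index $r$, the function $\varphi(a,\cdot)$ is
$h^*$-compatible with a matching of $S_a$ that omits a site of strip $r$.
\end{Lemma}
\begin{proof}
Let $f=a+e_r$, and let $M^*$ be the set of edges $(b,m)$ with $f\in\Omega(b,m)$.
By Lemma~\ref{lem:tripod}, $M^*$ covers each site and triad exactly once.

We determine its legs. Let $b_m=0$, $i=m+1$ and $s=b_{m-1}$. The two ends of
strip $i$ of $S_b$ are $B_i(b_i)$ and $B_{m-1}(s)$. A matching omitting one end
matches the rest of the strip within the strip. So $\pi(b,m)$ runs along this
strip, whose sites have $i$th coordinate $s$. Hence $(b,m)\in M^*$ if and only if
$s<f_i$. In other words, $M^*$ uses the $f_i$ legs nearest to corner $i$ on side
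$i-1$. This is the mirror image of the definition of type $f$. By the same
induction as before, $M^*$ restricts to a matching of $S_a$ omitting an end of
strip $r$.

Let $w\in V_a$ and $M^*(w)=b=w+e_m$. Let $b'=w+e_j\in S_a$ be another member, and
let $i$ be the third index. Write $B_i,B_j,B_m$ for $B_i(w_i),B_j(w_j),B_m(w_m)$.
We must show that $\varphi_b(a)-h^*_i(b)\le\varphi_{b'}(a)-h_i^*(b')$, that is,
\begin{equation}\label{eqn:monge}
\varphi_b(a)-\varphi_b(B_i)\le\varphi_{b'}(a)-\varphi_{b'}(B_i).
\end{equation}
Put $p=b+e_j=b'+e_m$. Both $\varphi_b$ and $\varphi_{b'}$ are compatible with
$M_p$. The path $\pi(b,m)$, traversed from $B_j$ to $B_i$, consists of arcs of
$M_p$ that are tight for $\varphi_b$. By Lemma~\ref{lem:stable} there is a path
$\tau$ from $B_m$ to $a$ consisting of arcs of $M_p$ that are tight for
$\varphi_{b'}$.

The leg $L_m(w_m)$ ends on side $m+1$, outside the closure of $\Omega(b,m)$. On
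the other hand $a$ lies in this closure, because the face containing $f$ does. So
$\tau$ meets $\pi(b,m)$. If they meet at a triad then they share the next site,
so in any case they have a common site $z$. From $z$ onward both paths stay in
$S_b\cap S_{b'}$. Tightness for one function and compatibility for the other give
\[
\varphi_b(a)-\varphi_b(z)\le\varphi_{b'}(a)-\varphi_{b'}(z),\qquad
\varphi_{b'}(B_i)-\varphi_{b'}(z)\le\varphi_b(B_i)-\varphi_b(z).
\]
Adding these proves (\ref{eqn:monge}).
\end{proof}

We can now prove (D3). Transposing two coordinates, in both the argument and the
value of a frame, preserves lengths and negates defects. So, by
Lemma~\ref{lem:tripod}, the whole construction applies in mirror image to $h^*$.
It yields $h^*$-taut functions $\varphi'(a,\cdot)$, with additive constants at
our disposal, and a frame $h^{**}$ such that
$\varphi'(a,b)=h_r^{**}(a)+h^*_r(b)$ whenever $a_r+b_r=n$.

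On strip $r$ of $S_a$, the function $\varphi(a,\cdot)-\varphi'(a,\cdot)$ has the
constant value $h_r(a)-h_r^{**}(a)$. By Lemmas~\ref{lem:transpose}
and~\ref{lem:compare} this value is its maximum, for each $r$. Choose the
additive constants so that the maximum is $0$. Then $h^{**}=h$ and
$\varphi\le\varphi'$.

Next apply Lemma~\ref{lem:transpose} to $h^*$ and $\varphi'$. Since $h^{**}=h$,
it says that $\varphi'(\cdot,b)$ is $h$-compatible with a matching omitting a
site on a strip of $S_b$. At that site $\varphi'=\varphi$. As $\varphi(\cdot,b)$
is $h$-taut, Lemma~\ref{lem:compare} gives $\varphi'\le\varphi$. Hence
$\varphi=\varphi'$, which is (D3). This proves Proposition~\ref{prop:dual}, and
with it the Main Theorem.\qed

\subsection{Two consequences}
The growth conditions on a carton are local, whereas (M3) mentions a tree. This
difference can be removed. For each index $r$, give the slice $u(\cdot,b)$ the
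root $(n-b_r)e_r+b_re_{r-1}$. A {\bf marking} of this rooted slice selects in
each triad of $V_b$ two distinct low members, a tail and a head, and assigns to
each site of $S_b$ an integer depth, so that:
\begin{itemize}
\item the root has depth $0$ and is never a head, and every other site is a head
exactly once;
\item in each triad, the depth of the head exceeds that of the tail by $1$;
\item if all three members of $v$ are low and the head is $v+e_j$, then the tail
is $v+e_{j-1}$.
\end{itemize}
For the slices $u(b,\cdot)$, replace $r-1$ by $r+1$ and $j-1$ by $j+1$. Each
condition concerns one triad, or the triads around one site, and the action of
$S_3$ carries markings to markings.

\begin{Corollary}\label{cor:local}
$C_{\lambda,\mu,\nu}$ counts the triples $(x,y,u)$, with $x$ a $K$-hive and $y$ a
mirror $K$-hive, that satisfy {\rm (M1)} and {\rm (M2)} and are equipped with a
marking of every rooted slice.
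\end{Corollary}
\begin{proof}
The pairs selected by a marking form a tree, so the markings imply (M3).
Conversely, consider a slice $u(\cdot,b)$ of a magic filling, with its $r$th
root. The arcs chosen in Lemma~\ref{lem:stable} for $M_{b+e_r}$ give a marking.
In any marking, the heads form a compatible matching $M$. By (a) and the third
condition, the selected pairs are the chosen arcs of $M$. They form a tree, so
the argument of (c) shows that $M$ is stable. Hence $M=M_{b+e_r}$, and the
marking is unique. The slices $u(b,\cdot)$ follow by symmetry.
\end{proof}

Let $\cI_\lambda=\cO_\lambda\cdot[\cO(-1)]$, the class of the ideal sheaf of the
boundary of a Schubert variety. These classes form the dual basis: the Euler
characteristic $\chi(\cO_\lambda\cI_\mu)$ is $1$ if $\mu=\lambda^\vee$ and $0$
otherwise; see \cite[Section~8]{Buch}. Put
$\widehat\lambda=(k+\lambda_1,\ldots,k+\lambda_\ell,0,\ldots,0)$, a shape in the
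$2\ell\times2k$ rectangle.

\begin{Corollary}\label{cor:ideal}
The coefficient of $\cI_{\nu^\vee}$ in $\cI_\lambda\cdot\cI_\mu$ is
$(-1)^d\,\#\MAGIC_{\widehat\lambda,\widehat\mu,\widehat\nu}$.
\end{Corollary}
\begin{proof}
An intersection of Schubert varieties for general flags is reduced, and its
structure sheaf represents the product of their classes
\cite[Sections~1.3 and~4.1]{Brion}. Let $Y$ and $\widehat Y$ be such
intersections for $\lambda,\mu,\nu$ and for
$\widehat\lambda,\widehat\mu,\widehat\nu$. By duality of the two bases, the
coefficient in question is $\chi(Y,\cO(-2))$. Both triples have the same $d$, so
likewise
$(-1)^dC_{\widehat\lambda,\widehat\mu,\widehat\nu}=\chi(\widehat Y,\cO(-1))$.

The $(\ell+k)$-dimensional members of three general flags in
${\mathbb C}^{2\ell+2k}$ are pairwise complementary. So they can be written as
$W\otimes E_i\subset W\otimes{\mathbb C}^2$, for three distinct lines $E_i$. A
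point of $\widehat Y$ is a $2\ell$-plane meeting each of them in dimension at
least $\ell$. It therefore has the form $V\otimes{\mathbb C}^2$ for an
$\ell$-plane $V\subset W$. The Schubert conditions on it become the conditions
$\lambda,\mu,\nu$ on $V$, for three general flags in $W$. Thus the embedding
$V\mapsto V\otimes{\mathbb C}^2$ identifies $Y$ with $\widehat Y$. It pulls
$\cO(-1)$ back to $\cO(-2)$, and the Main Theorem finishes the proof.
\end{proof}

\section{A worked example of the rule}

Let $\Lambda=3\times3$, $\lambda=\mu=(2,1)$ and $\nu=(2)$, so that $n=2$ and
$d=1$. There are two ballot genomic tableaux of shape $(3,3,1)/(2,1)$ and content
$(2,1)$. Their rows read $1$, then $1\,2$, then $2-t$, for $t\in\{0,1\}$. The
bottom box shares a gene with the equal entry of the middle row. Thus
$C_{\lambda,\mu,\nu}=2$.

The two magic fillings are shown in Tables~\ref{tab:hives} and~\ref{tab:u}. Sites
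are written without commas. There are $21$ magic squares.

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
&$200$&$020$&$002$&$110$&$101$&$011$\\ \hline
$x$&$(1,0,2)$&$(2,1,0)$&$(0,2,1)$&$(2,1,0)$&$(t,1,2-t)$&$(1,2,0)$\\ \hline
$y$&$(1,2,0)$&$(0,1,2)$&$(2,0,1)$&$(1,2,0)$&$(2,1,0)$&$(1,1-t,1+t)$\\ \hline
\end{tabular}
\medskip
\caption{\label{tab:hives}The $K$-hive $x$ and the mirror $K$-hive $y$}
\end{table}

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$b\backslash a$&$200$&$020$&$002$&$110$&$101$&$011$\\ \hline
$200$&&$(0,0,1)$&$(0,1,0)$&&&$(0,0,0)$\\ \hline
$020$&$(0,0,1)$&&$(1,0,0)$&&$(t,0,t)$&\\ \hline
$002$&$(0,1,0)$&$(1,0,0)$&&$(1,0,0)$&&\\ \hline
$110$&&&$(0,1,0)$&$(0,0,1)$&$(0,2-t,1)$&$(0,0,0)$\\ \hline
$101$&&$(0,0,0)$&&$(0,0,0)$&$(0,2-t,0)$&$(1,1,0)$\\ \hline
$011$&$(0,1-t,1-t)$&&&$(1+t,0,1)$&$(t,1-t,0)$&$(1+t,0,0)$\\ \hline
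\end{tabular}
\medskip
\caption{\label{tab:u}The vectors $u(a,b)$}
\end{table}

To see how $x$ forces the rest, take $b=110$, so $S_b=\{110,101,011,002\}$. The
boundary condition gives $y(b)=(q,3-q,0)$ for some $q$. By (M1) and (M2),
\[
u_2(101,b)=2-t,\qquad u_1(011,b)=0,\qquad u(002,b)=(q-1,q,0).
\]
The triads $100$ and $010$ join $110$ to $101$ and to $011$. So the edge of the
remaining triad $001$ must use $002$, which has to be low along with one other
member. This means that $q\le2-t$ and $q-1\le0$, with equality in at least one
place. Hence $q=1$.

Finally, let $\sigma$ be the transposition $(1\,2)$, which exchanges $\lambda$
and $\mu$. Then
\[
x'(101)=\sigma y(011)=(1-t,1,1+t),\qquad
u'(101,110)=\sigma u(110,011)=(0,1+t,1),
\]
and in the same way every entry of both tables has $t$ replaced by $1-t$. So
$\sigma$ interchanges the two fillings.

\end{document}
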